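\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Finite and infinite families of obstructions to shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wachs asked whether there are only finitely many obstructions to
shellability in each dimension. We show that the answer is no: there are
infinitely many in every dimension $d\ge 8$. In dimension $3$ we prove that
an obstruction has at most $10$ vertices, and this bound is sharp. We also
prove that there are only finitely many obstructions to sequential
Cohen--Macaulayness in each dimension.
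\end{abstract}

\maketitle

A theorem of Wachs \cite{W} says that a $2$-dimensional obstruction to
shellability has at most $7$ vertices. Here an \emph{obstruction} to a
property is a simplicial complex that lacks the property although each of
its proper induced subcomplexes has it, and shellability is meant in the
nonpure sense of \cite{BW1}. Wachs asked whether the number of
$d$-dimensional obstructions to shellability is finite for each $d$, and if
so, how many vertices they can have. Finiteness is recorded as her
conjecture in \cite{Wo2}. Hachimori and Kashiwabara \cite{HK1} listed the
obstructions of dimension $2$ and showed that they are exactly the
obstructions to sequential Cohen--Macaulayness of that dimension. Woodroofe
\cite{Wo1} found the obstructions that are flag complexes. As far as we
know, the question has not been settled for any $d\ge3$.

In this paper we disprove the conjecture by constructing infinitely many
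obstructions in each dimension $d\ge8$ (Theorem~\ref{infinite}). We also
settle the first open dimension, where the answer goes the other way: the
largest $3$-dimensional obstructions have exactly $10$ vertices
(Corollary~\ref{ten}). The failure of finiteness is not homological, for
obstructions to sequential Cohen--Macaulayness have bounded size in every
dimension (Theorem~\ref{cm}). We do not decide the dimensions $4\le d\le7$.

For the theory of shellability we refer to \cite{BW1} and \cite{BW2}. We use
freely that skeleta, pure skeleta and links of a shellable complex are
shellable (\cite[Theorem 2.9]{BW1}, \cite[Proposition 10.14]{BW2}). The
subcomplex of $K$ induced by $U$ is written $K(U)$, and $U+v$ and $U-v$
stand for $U\cup\{v\}$ and $U\setminus\{v\}$. A \emph{$k$-family} on a
finite set $V$ is a set $H$ of $k$-subsets of $V$. We write $H(U)$ for the
family of members contained in $U$, $H/v$ for the family
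$\{F-v\mid v\in F\in H\}$ on $V-v$, and $\gen H$ for the complex generated
by $H$. Properties of $\gen H$ are also attributed to $H$. If $H$ is empty
then $\gen H$ is the void complex, which counts as shellable.

Homology is taken over an arbitrary fixed field, and CM means
Cohen--Macaulay over that field. Pure shellable complexes are CM, and so are
links in CM complexes. A CM complex is \emph{strongly connected}: any two
facets are joined by a sequence of facets, each obtained from the previous
one by exchanging one vertex. A complex is \emph{sequentially CM} if and only
if its $k$-element faces form a CM family for each $k$ \cite{D}. Thus
shellable complexes are sequentially CM. We call $H$ \emph{hereditarily CM}
if $H(U)$ is CM for all $U\subseteq V$. In that case $H/v$ is hereditarily
CM as well.

We begin with examples, which come directly from known facts about graphs.

\begin{proposition}\label{cycle}
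For every $d\ge1$ there is a $d$-dimensional complex on $3d+1$ vertices that
is an obstruction both to shellability and to sequential
Cohen--Macaulayness.
\end{proposition}

\begin{proof}
Let $K$ be the $d$-skeleton of the independence complex of the cycle of
length $3d+1$. A maximal independent set of this cycle has at least $d+1$
elements, so $K$ is pure of dimension $d$. The independence complex is
homotopy equivalent to $S^{d-1}$ \cite{K}. Hence $\tilde H_{d-1}(K)\ne0$ and
$K$ is not CM. A proper induced subcomplex of $K$ is a skeleton of the
independence complex of a forest. It is shellable because independence
complexes of chordal graphs are shellable \cite{Wo1}.
\end{proof}

Next we bound the size of the obstructions that can be detected by homology.

\begin{theorem}\label{cm}
Let $H$ be a $k$-family on $V$ such that $H(U)$ is CM for all
$U\subsetneq V$. If
\[
|V|>\max\{2k,\ (k+1)\lceil k/2\rceil\},
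\]
then $H$ is CM. Consequently, for $d\ge2$ a $d$-dimensional obstruction to
sequential Cohen--Macaulayness has at most $(d+2)\lceil (d+1)/2\rceil$
vertices.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. We may assume that
$H$ is nonempty. Each family $H/v$ satisfies the hypotheses with $k-1$ in
place of $k$, so it is CM. It remains to show that $\tilde H_i(\gen H)=0$
for $i\le k-2$.

For $\sigma\in\gen H$, let $X_\sigma$ be the poset of all $U\subsetneq V$
with $\sigma\in\gen{H(U)}$, ordered by inclusion. We claim that
\begin{equation}\label{poset}
\tilde H_q(X_\sigma)=0\quad\text{for } q\le k-|\sigma|-2 .
\end{equation}
This is vacuous if $|\sigma|=k$. Otherwise put
$m=\lceil (k-|\sigma|)/2\rceil\ge1$. Let $\Gamma$ be the graph whose
vertices are the members of $H$ containing $\sigma$, two being adjacent when
they share $k-1$ elements. For $U\in X_\sigma$ the members contained in $U$
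induce a connected subgraph $\Gamma_U$, because the link of $\sigma$ in
$\gen{H(U)}$ is strongly connected. Since $|V|>2k$, the graph $\Gamma$ is
connected too. So the join $J$ of $m$ disjoint copies of $\Gamma$ is
$(2m-2)$-connected.

Send each nonempty face of $J$ to the union of the members of $H$ that occur
in it. This union has at most $m(k+1)<|V|$ elements, so we get an order
preserving map from the face poset of $J$ to $X_\sigma$. The preimage of
$(X_\sigma)_{\le U}$ is the face poset of the join of $m$ copies of
$\Gamma_U$, which is $(2m-2)$-connected. Quillen's fiber lemma
\cite[Theorem 10.5]{B} says that when all these preimages are $r$-connected,
the source is $r$-connected if and only if the target is. Hence $X_\sigma$
is $(2m-2)$-connected, which gives \eqref{poset}.

Now form the double complex $C_{p,q}$, $p,q\ge-1$, with a basis element for
each pair $(\sigma,c)$, where $\sigma$ is a $p$-dimensional face of $\gen H$
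and $c$ is a chain of $q+1$ elements of $X_\sigma$. The differentials are
the two simplicial boundary maps. This makes sense because
$X_\sigma\subseteq X_\tau$ for $\tau\subseteq\sigma$. Let $T$ be the total
complex, and let $T'$ be the subcomplex given by $q=-1$. By \eqref{poset},
$C_{p,*}$ has no homology for $p+q\le k-3$, so $H_i(T)=0$ for $i\le k-3$.
For $q\ge0$, the complex $C_{*,q}$ is a direct sum of the augmented chain
complexes of the CM complexes $\gen{H(\min c)}$. It has no homology for
$p\le k-2$, so $H_i(T/T')=0$ for $i\le k-2$. The long exact sequence now
gives $\tilde H_i(\gen H)=H_{i-1}(T')=0$ for $i\le k-2$.

If $K$ is a $d$-dimensional obstruction to sequential Cohen--Macaulayness,
then for some $k\le d+1$ its family $H$ of $k$-element faces is not CM,
while $H(U)$ is CM for every proper set $U$ of vertices. This gives the last
assertion.
\end{proof}

\begin{remark}
The vanishing \eqref{poset} is an instance of the subadditivity of shifts
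for monomial ideals, proved in general by Adiprasito, Bj\"orner, Hakavuori,
Margaritis and Welker \cite{ABHMW}.
\end{remark}

To use Theorem~\ref{cm} in dimension $3$ we must pass from homology to
shellings. Following \cite{W}, we add one vertex at a time and study the
intersection of its link with what is already there. Given a hereditarily CM
$k$-family $H$ on $V$ and an element $v\in V$, put
\[
K_U=\gen{H(U)},\qquad L_U=\gen{(H/v)(U)},\qquad A_U=K_U\cap L_U
\]
for $U\subseteq V-v$. Call a nonempty set $U$ \emph{covered} if it is the
union of the members of $H(U)$. When $U$ is covered, $A_U$ and $L_U$ have
the same vertices.

\begin{lemma}\label{mv}
If $K_U$ and $L_U$ are not void, then $A_U$ is pure of dimension $k-2$ and
CM.
\end{lemma}

\begin{proof}
Let $\sigma\in A_U$. The link of $\sigma$ in $\gen{H(U+v)}$ is the union of
$\lk_{K_U}(\sigma)$ and a cone over $\lk_{L_U}(\sigma)$, and these meet in
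$\lk_{A_U}(\sigma)$. The Mayer--Vietoris sequence gives
$\tilde H_i(\lk_{A_U}(\sigma))=0$ for $i<k-2-|\sigma|$. Taking $i=-1$ shows
that every facet of $A_U$ has $k-1$ elements, and the lemma follows from
Reisner's criterion.
\end{proof}

The next lemma is due to Hachimori and Kashiwabara (\cite{HK2}, combined
with \cite{HK1}), and for matroids to Bj\"orner and Eriksson \cite{BE}. We
include a short proof.

\begin{lemma}\label{extend}
Let $H$ be a hereditarily CM $k$-family with $k\le3$. Then every shelling of
a subfamily of $H$ extends to a shelling of $H$.
\end{lemma}

\begin{proof}
This is clear for $k\le2$, so let $k=3$ and $H\neq\emptyset$. Extend the
shelling as far as possible, and let $G$ be the resulting subfamily. Every
member of $H$ with at least two edges in $\gen G$ belongs to $G$, since
otherwise it could be appended. Let $U$ be a maximal covered set with
$H(U)\subseteq G$, and suppose that $H(U)\ne H$.

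By strong connectivity some member of $H$ consists of an edge of
$\gen{H(U)}$ and a vertex outside $U$. If $G$ were equal to $H(U)$, this
member could be appended. So $G\ne H(U)$, and strong connectivity of $G$
gives a member $e+v\in G$ with $e\in\gen{H(U)}$ and $v\notin U$. By
Lemma~\ref{mv}, $A_U$ is a connected graph. It contains $e$ and all vertices
of $L_U$. If $va\in\gen G$ and $ab$ is an edge of $A_U$, then $vab\in G$.
Hence $va\in\gen G$ for every vertex $a$ of $L_U$, and therefore
$H(U+v)\subseteq G$. This contradicts the choice of $U$.
\end{proof}

When $k=4$ the complex $A_U$ is $2$-dimensional, and Lemma~\ref{mv} alone
does not make it shellable. We have to compare the complexes $A_U$ for
different sets $U$.

\begin{lemma}\label{key}
Let $k=4$. If $K_{V-v}$ and $L_{V-v}$ are not void, then $A_{V-v}$ is
shellable.
\end{lemma}

\begin{proof}
Choose $U_0\in H(V-v)$ containing a triangle of $A_{V-v}$. By strong
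connectivity there are covered sets $U_0\subset U_1\subset\dots\subset U_r$,
each with one more element than the previous one, such that $U_r$ is the
vertex set of $K_{V-v}$. By Lemma~\ref{mv}, $A_{U_r}=A_{V-v}$. The complex
$A_{U_0}$ is generated by some of the triangles of a tetrahedron, so it is
shellable. Fix $s<r$ and write $U_{s+1}=U_s+u$. It suffices to extend a
shelling of $A_{U_s}$ to a shelling of $A_{U_s+u}$.

For $0\le j\le s$, let $Y_j$ be the subcomplex of $A_{U_j+u}$ induced by $u$
and the vertices of $A_{U_j}$. Then $Y_0\subseteq\dots\subseteq Y_s$. A
vertex of $A_{U_j+u}$ outside $Y_j$ is not a vertex of $L_{U_j}$, so every
triangle of $A_{U_j+u}$ containing it also contains $u$. Thus $A_{U_j+u}$ is
either $Y_j$, or the union of $Y_j$ with the closed star of $u$, which meets
$Y_j$ in a cone. In both cases $Y_j$ is homotopy equivalent to $A_{U_j+u}$.
By Lemma~\ref{mv}, $Y_j$ is connected and $H^1(Y_j)=0$.

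Let $E_j$ consist of the edges of $A_{U_j}$ and, if $u$ is a vertex of
$Y_j$, one edge of $Y_j$ containing $u$. We choose this edge for the least
such $j$ and keep it for all larger $j$. Call a set of edges of $Y_j$
\emph{closed} if no triangle of $Y_j$ has exactly two edges in it.

We claim that a closed set containing $E_j$ contains every edge of $Y_j$.
The proof is by induction on $j$. Fix such a closed set, call its edges
\emph{good}, and call the other edges of $Y_j$ \emph{bad}. If $j\ge1$, write
$U_j=U_{j-1}+z$; by induction all edges of $Y_{j-1}$ are good. If $j=0$
there is no vertex $z$, and the cases below that involve $z$ do not occur.
The letters $a,b,c$ will denote vertices of $Y_j$ other than $u$ and $z$. We
need two facts.

\smallskip
(i) \emph{All edges of a triangle $abc$ of $Y_j$ are good.}

If $j=0$ the triangle lies in $A_{U_0}$. If $j\ge1$, then
$abc\in L_{U_{j-1}}$, and $abcw\in H$ for some $w\in U_j+u$. The triangle
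lies in $A_{U_j}$ if $w\ne u$, and in $Y_{j-1}$ if $w=u$.

\smallskip
(ii) \emph{If $zab$ and $uac$ are triangles of $Y_j$, possibly with $b=c$,
then $za$ or $ua$ is good.}

Suppose that $za$ is bad. Since $zab\in L_{U_j}$, we have $za\notin K_{U_j}$.
The vertex $a$ lies in a triangle of $A_{U_j}$, and this triangle cannot
contain $z$. So $a$ is a vertex of $L_{U_{j-1}}$, and hence of
$A_{U_{j-1}}$. The link of $a$ in $K_{U_j+u}$ has a facet inside $U_{j-1}$,
because $U_{j-1}$ is covered, and it has a facet containing $z$. By strong
connectivity it has a facet with exactly one vertex outside $U_{j-1}$. That
vertex is not $z$, since $za\notin K_{U_j}$. Therefore it is $u$, and
$ua\in K_{U_{j-1}+u}$. Also $uac\in L_{U_{j-1}+u}$. So $ua$ is an edge of
$Y_{j-1}$ and is good.
\smallskip

Suppose now that there is a bad edge. Call an edge \emph{free} if it lies in
exactly one triangle of $Y_j$. Remove each triangle that has a free bad
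edge, together with one such edge. These are elementary collapses, so the
resulting complex $Z$ has $H^1(Z)=0$. It still has a bad edge, since a
removed triangle has a second bad edge, which is not removed.

Define a $1$-cochain $\varphi$ on $Z$ as follows. It is zero on good edges,
and
\[
\varphi(u,a)=1,\qquad\varphi(a,z)=1,\qquad\varphi(u,z)=1
\]
whenever the edge in question is bad. Let $ab$ be a bad edge lying in a
triangle of $Z$. It is not free, so by (i) both $uab$ and $zab$ are
triangles of $Y_j$. Each of them has another bad edge. By (ii), applied to
$a$ and to $b$, we can name the endpoints so that $ua$ and $zb$ are bad
while $ub$ and $za$ are good. Put $\varphi(a,b)=-1$. Give any remaining bad
edge the value $1$ in either orientation.

Then $\varphi$ is a cocycle. Indeed, consider a triangle of $Z$ with a bad
edge. If it is $uab$ or $zab$ with $ab$ good, then its other two edges are
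bad and their contributions cancel. If it is $uab$ or $zab$ with $ab$ bad,
the sum around it is zero by the choice of $\varphi(a,b)$. If it is $uaz$,
then $ua$ and $za$ are not both bad, for otherwise neither is free and (ii)
is violated. So $uz$ and exactly one of $ua$, $za$ are bad, and
$\varphi(u,a)+\varphi(a,z)=\varphi(u,z)$. The cocycle $\varphi$ is nonzero
and vanishes on the connected spanning subgraph $E_j$, so it is not a
coboundary. This contradiction proves the claim.

We can now extend the shelling of $A_{U_s}$. As long as possible, append a
triangle of $Y_s$ with exactly two edges present. If $u$ is not a vertex of
$Y_s$, this produces all edges of $Y_s$, by the claim. Otherwise let $ua$ be
the edge of $E_s$ at $u$. The link of $a$ in $A_{U_s+u}$ is connected, and
it contains $u$ and a vertex of $A_{U_s}$. An edge of this link that leaves
the vertex set of $A_{U_s}$ must end in $u$, so $Y_s$ has a second edge at
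$u$. By the claim, the edges present together with $ua$ do not form a closed
set. Hence $Y_s$ has a triangle $uab$ with $ab$ present. Append it, with $u$
as a new vertex, and then continue to append triangles with exactly two
edges present. By the claim we again reach all edges of $Y_s$. In both cases
the remaining triangles of $Y_s$ can now be appended in any order.

Every triangle still missing contains $u$ and a vertex outside $Y_s$. Append
these so that the link of $u$ stays connected. If such a triangle brings a
new vertex to the link of $u$, that vertex lies outside $Y_s$ and is new to
the whole complex. If not, its two edges at $u$ are present, and its third
edge is new because it lies in no other triangle. So each step is a shelling
step.
\end{proof}

\begin{theorem}\label{three}
Let $K$ be a simplicial complex of dimension at most $3$. If $K$ and all its
induced subcomplexes are sequentially CM, then $K$ is shellable.
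\end{theorem}

\begin{proof}
We first show by induction on $|V|$ that a hereditarily CM $4$-family $H$ on
$V$ is shellable. Choose $v\in V$ and put $U=V-v$. Then $K_U$ is shellable
by induction and $L_U$ is shellable by Lemma~\ref{extend}, so we may assume
that neither is void. By Lemmas~\ref{key} and~\ref{extend}, $L_U$ has a
shelling that begins with the triangles of $A_U$. Let $R(t)$ be the minimal
new face of the triangle $t$ in this shelling. List the facets of $K_U$ in a
shelling order, and then the facets $t+v$ in the order of the triangles $t$.
If $t\in A_U$, the new faces of $t+v$ are those containing $R(t)+v$. If
$t\notin A_U$, then $R(t)\notin K_U$ and the new faces are those containing
$R(t)$. So this is a shelling of $H$.

The family $H_k$ of $k$-element faces of $K$ is hereditarily CM for each
$k$. Begin with a shelling of $H_4$. Suppose that $k\le3$ and that the
facets of $K$ with more than $k$ elements have been shelled. Their
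$k$-subsets form a shellable subfamily of $H_k$. By Lemma~\ref{extend} the
other members of $H_k$, which are the $k$-element facets of $K$, can be
appended by shelling steps. Doing this for $k=3,2,1$ gives a shelling
of~$K$.
\end{proof}

\begin{corollary}\label{ten}
A $3$-dimensional complex is an obstruction to shellability if and only if
it is an obstruction to sequential Cohen--Macaulayness. Such a complex has
at most $10$ vertices, and this bound is attained.
\end{corollary}

\begin{proof}
By Theorem~\ref{three}, the induced subcomplexes of a complex of dimension
at most $3$ are all shellable if and only if they are all sequentially CM.
This gives the first statement. The second follows from Theorem~\ref{cm} and
Proposition~\ref{cycle}.
\end{proof}

We now show that in higher dimensions both the agreement of the two kinds of
obstruction and the finiteness break down. We first construct a pair of
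families in which the shelling steps wait for one another around a long
cycle, and then we play two such pairs against each other. Other examples of
shellings that get stuck were found by Hall \cite{H} and by Bolognini and
Sentinelli \cite{BS}, and the strategy of turning a bad pair of complexes
into a single bad complex appears in \cite{DGKM}. Our construction does not
use these results.

It is convenient to work with intervals. Let $Y\subseteq X$ be complexes.
Say that $(X,Y)$ is \emph{$s$-filtered} if $X\setminus Y$ can be partitioned
into Boolean intervals $[R,F]$ with $|F|\ge s$, ordered so that adding them
to $Y$ one at a time always gives a complex. We call $R$ the \emph{bottom}
and $F$ the \emph{top} of the interval, and we write $X$ for $(X,Y)$ when
$Y$ is void. Thus a $k$-family $H$ is shellable if and only if $\gen H$ is
$k$-filtered. If $(X,Y)$ is $s$-filtered and $(X',Y')$ is $s'$-filtered, on
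disjoint ground sets, then
\[
(X,Y)*(X',Y')=\bigl(X*X',\ (X*Y')\cup(Y*X')\bigr)
\]
is $(s+s')$-filtered, by the products of the intervals in lexicographical
order.

Let $n\ge5$, and let $V$ be the union of $n$ disjoint \emph{pairs}
$P_i=\{a_i,b_i\}$, $i\in\mathbb Z/n$. Call a subset of $V$
\emph{transversal} if it contains no $P_i$. Put
\begin{gather*}
R_i=P_i\cup\{a_{i-1},b_{i-2}\},\qquad
G_i=R_i+b_{i-1}=P_i\cup P_{i-1}\cup\{b_{i-2}\},\\
S_i=\bigl\{P_i\cup\{b_{i-1},u,x\}\bigm|
u\in P_{i+1},\ x\in V\setminus(P_{i-1}\cup P_i\cup P_{i+1})\bigr\}.
\end{gather*}
Let $D$ be the $4$-family consisting of the transversal $4$-sets and the
sets $R_i$. Let $E$ be the $5$-family consisting of the transversal
$5$-sets, the sets $G_i$, and the members of the $S_i$. Every member of $E$
contains a member of $D$. The following facts are immediate from the
definitions.

\begin{itemize}
\item[(A)] The only member of $D$ containing $P_i$ is $R_i$. The members of
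$E$ containing $P_i$ are $G_i$, $G_{i+1}$ and the members of $S_i$. All of
these members of $E$ contain $b_{i-1}$, and only $G_i$ contains $a_{i-1}$.
\item[(B)] If $G_i\subseteq W$ and $W$ meets at least four pairs, then
$G_i-a_i$ and $G_i-b_i$ lie in $\gen{S_{i-1}(W)}$.
\end{itemize}

\begin{lemma}\label{factor}
Let $W\subseteq V$ with $D(W)\ne\emptyset$. Put $\Delta=\gen{D(W)}$,
$\Lambda=\gen{E(W)}$, $I=\Delta\cap\Lambda$ and $B=\Delta\cup\Lambda$. Then
\begin{itemize}
\item[(a)] $I$ and $(\Delta,I)$ are $4$-filtered, and hence so is $\Delta$;
\item[(b)] $\Lambda$ is $5$-filtered;
\item[(c)] $(2^W,\Delta)$ and $(2^W,B)$ are $4$-filtered;
\item[(d)] if $W\ne V$, then $(\Lambda,I)$ is $5$-filtered.
\end{itemize}
\end{lemma}

\begin{proof}
If $W$ meets only three pairs, then $D(W)=\{R_i\}$ for some $i$, and $E(W)$
is $\emptyset$ or $\{G_i\}$. All the complexes involved are then simplices
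or void, and the assertions follow by adding one vertex at a time. So assume
that $W$ meets at least four pairs. Then $\Delta$ contains every transversal
subset of $W$ with at most four elements. Call $i$ \emph{active} if
$S_i(W)\ne\emptyset$. In that case the members of $S_i(W)$ are the sets
$P_i\cup\{b_{i-1}\}\cup e$, where $e$ runs through the edges of the complete
bipartite graph $\Gamma_i$ with parts $W\cap P_{i+1}$ and
$W\setminus(P_{i-1}\cup P_i\cup P_{i+1})$. The transversal subsets of $W$ of
a given size, if there are any, are the bases of a matroid, so they form a
shellable family \cite{PB}.

(a) It suffices to find a shelling of $\Delta$ each of whose intervals is
contained in $\Lambda$ or disjoint from $\Lambda$. The intervals of the
first kind then filter $I$, and the others filter $(\Delta,I)$. Shell the
transversal $4$-sets, and then add $[P_i,R_i]$ for each $R_i\subseteq W$. By
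(A), $[P_i,R_i]$ is contained in $\Lambda$ if $b_{i-1}\in W$, and is
disjoint from $\Lambda$ otherwise. If $W$ meets at least five pairs, all
transversal $4$-subsets of $W$ lie in $\Lambda$ and we are done.

If $W$ meets exactly four pairs, shell the transversal $4$-sets
lexicographically, with $b_i$ before $a_i$. The interval with top $F$ has
bottom $\{a_i\in F\mid b_i\in W\}$. If $b_{i-1}\in F$ for some active $i$,
then $F\in\gen{S_i(W)}\subseteq\Lambda$. Otherwise the bottom contains
$a_{i-1}$ for every active $i$. By (B), each member of $E(W)$ belongs to
$S_i\cup\{G_{i+1}\}$ for some active $i$, and so omits $a_{i-1}$. Hence the
interval is disjoint from $\Lambda$.

(b) We first shell the members of $E(W)$ other than the $G_i$. If $W$ meets
at least five pairs, shell the transversal $5$-sets, and then list each
nonempty $S_i(W)$ according to a shelling of $\Gamma_i$. An edge with bottom
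$R$ in that shelling gives a facet with bottom $P_i\cup R$.

Suppose that $W$ meets exactly four pairs. Since $n\ge5$, the set of active
indices is $\emptyset$, $\{i\}$ or $\{i,i+1\}$. In the first case $\Lambda$
is void. Otherwise begin with a shelling of $S_i(W)$, which is an iterated
cone over $\Gamma_i$. If $i+1$ is active too, the parts of $\Gamma_{i+1}$
are $W\cap P_{i+2}$ and $W\cap P_{i-1}$. List $S_{i+1}(W)$ according to a
shelling of $\Gamma_{i+1}$ in which the edges at $b_{i-1}$ come first. An
edge at $b_{i-1}$ with bottom $R$ gives a facet with bottom $P_{i+1}\cup R$,
because $\gen{S_i(W)}$ contains all transversal subsets of $W-a_{i-1}$. An
edge at $a_{i-1}$ has a bottom $R$ containing $a_{i-1}$, which is not a
vertex of $\gen{S_i(W)}$, so it gives a facet with bottom $R$.

In both cases finish with the sets $G_i\subseteq W$, in any order. By (B),
the subsets of $G_i$ not containing $P_i$ are present. By (A), those
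containing $P_i+a_{i-1}$ are new. The remaining subsets form the interval
$[P_i,P_i\cup\{b_{i-1},b_{i-2}\}]$. If $i$ is active they are all present,
since $b_{i-2}$ is a vertex of $\Gamma_i$. If not, then
$G_{i+1}\not\subseteq W$ and they are all new. So $G_i$ has bottom
$P_i+a_{i-1}$ or $P_i$.

(c) Start with $\Delta$ or with $B$, and treat each $P_i\subseteq W$ in
turn. Here $\{x,y\}$ denotes a transversal $2$-subset of $W\setminus P_i$.
If $P_i$ is missing, add an interval $[P_i,P_i\cup\{x,y\}]$. Now some triple
$P_i+x$ is present. Whenever $P_i+x$ is present and $P_i+y$ is not, add
$[P_i+y,P_i\cup\{x,y\}]$. The sets $\{x,y\}$ form a connected graph on
$W\setminus P_i$, so we reach all triples containing $P_i$. Once this has
been done for all $i$, every missing subset of $W$ has at least four
elements. Add these one at a time in order of size.

(d) Since $\Lambda\setminus I=B\setminus\Delta$, it is equivalent to filter
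$(B,\Delta)$. First add the transversal $5$-subsets of $W$ one at a time.
Since $W\ne V$, we may shift the indices so that $G_1\not\subseteq W$. For
$i=1,2,\dots,n$ in turn, we add the new faces of $G_i$, if $G_i\subseteq W$,
and then those of the members of $S_i(W)$. When stage $i$ begins, $G_{i+1}$
has not been added; for $i=n$ this is because $G_1\not\subseteq W$. So by
(A), the faces present that contain $P_i$ form the interval $[P_i,R_i]$ if
$R_i\subseteq W$, and there are none otherwise.

If $G_i\subseteq W$, then $i>1$, and by (B) the new faces of $G_i$ form the
interval $[P_i+b_{i-1},G_i]$. If moreover $i$ is active, build up $\Gamma_i$
from the vertex $b_{i-2}$ one edge at a time, keeping it connected. An edge
$e$ gives a facet with bottom $P_i+y$ if it brings a new vertex $y$, and
with bottom $P_i\cup e$ otherwise. If $G_i\not\subseteq W$ and $i$ is
active, then $b_{i-1}\in W$, so $R_i\not\subseteq W$. We then use any
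shelling of $\Gamma_i$, an edge with bottom $R$ giving a facet with bottom
$P_i\cup R$.
\end{proof}

\begin{theorem}\label{infinite}
For every $d\ge8$ there are infinitely many $d$-dimensional obstructions to
shellability. More precisely, for all $n,n'\ge5$ there is one with
$2n+2n'+d-8$ vertices that is sequentially CM.
\end{theorem}

\begin{proof}
Take $V$, $D$, $E$ as above, and take a second such system on a disjoint
set, with $n'$ pairs and with primed notation. Let $C$ be a set of $d-8$
further vertices. Define the $(d+1)$-family
\[
H=\bigl\{F\cup F'\cup C\bigm| (F,F')\in(E\times D')\cup(D\times E')\bigr\}.
\]
Let $K$ consist of $\gen H$ and all subsets of $V\cup V'\cup C$ with at most
$d$ elements.

We first show that $K$ is not shellable. If it were, its pure $d$-skeleton
$\gen H$ would have a shelling. Consider the last facet in this shelling
among all those of the form
\[
G_i\cup R'_j\cup C\qquad\text{or}\qquad R_i\cup G'_j\cup C .
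\]
By symmetry we may assume that it is $G_i\cup R'_j\cup C$. The facets
preceding it generate a shellable complex, in which the link of
$P_i\cup P'_j$ is strongly connected. By (A), a member of $H$ containing
$P_i\cup P'_j$ is of one of two kinds: $F\cup R'_j\cup C$ with $F\in E$, or
$R_i\cup F'\cup C$ with $F'\in E'$. Both kinds occur among the preceding
facets, since these include $G_{i+1}\cup R'_j\cup C$ and
$R_i\cup G'_j\cup C$. So two preceding facets of different kinds share $d$
vertices. This forces $R_i\subseteq F$, and hence $F=G_i$ by (A). But
$G_i\cup R'_j\cup C$ does not precede itself. Hence $K$ is not shellable.

Next let $U$ be a proper subset of the vertex set. If $H(U)$ is empty, then
$K(U)$ is a skeleton of a simplex and is shellable. Otherwise $U$ has the
form $W\cup W'\cup C$ with $W\subseteq V$, $W'\subseteq V'$, and with $D(W)$
and $D'(W')$ nonempty. By symmetry we may assume that $W\ne V$. In the
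notation of Lemma~\ref{factor}, we build the simplex on $W\cup W'$ from the
void complex in seven steps. At each step the pair $(X,Y)$ on the left is
such that $X$ meets the previous complex in $Y$, and we add $X\setminus Y$.
The middle column gives a number $s$ for which the pair is $s$-filtered, by
Lemma~\ref{factor}.
\[
\begin{array}{l|c|l}
\text{pair} & s & \text{complex obtained}\\ \hline
\Delta*\Lambda' & 9 & \Delta*\Lambda'\\
(\Lambda,I)*I' & 9 & (\Lambda*I')\cup(\Delta*\Lambda')\\
\Lambda*(\Delta',I') & 9 & (\Lambda*\Delta')\cup(\Delta*\Lambda')\\
(\Delta,I)*(\Delta',I') & 8 & (B*\Delta')\cup(\Delta*B')\\
(2^W,B)*\Delta' & 8 & (2^W*\Delta')\cup(\Delta*B')\\
\Delta*(2^{W'},B') & 8 & (2^W*\Delta')\cup(\Delta*2^{W'})\\
(2^W,\Delta)*(2^{W'},\Delta') & 8 & 2^W*2^{W'}
\end{array}
\]
Adjoin $C$ to the top of every interval. The first three steps become a
shelling of $H(U)$, and the last four show that $(2^U,\gen{H(U)})$ is
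$d$-filtered. From each interval $[R,F]$ of the last four steps, discard the
sets with more than $d$ elements. What is left is either empty or consists
of the sets $R\cup\tau$, where $\tau\subseteq F\setminus R$ and
$|\tau|\le d-|R|$. Since $|F|\ge d$, a shelling of this skeleton of a
simplex divides it into intervals whose tops have exactly $d$ elements.
These tops are not in $\gen{H(U)}$, so they are facets of $K(U)$. We have
therefore obtained a shelling of $K(U)$, and $K$ is an obstruction.

Finally take $W=V$ and $W'=V'$. Then $\Delta\subseteq\Lambda$ and
$\Delta'\subseteq\Lambda'$. By parts (a) and (b) of Lemma~\ref{factor},
$\gen H$ is the union of the shellable $d$-dimensional complexes
$\Lambda*\Delta'*2^C$ and $\Delta*\Lambda'*2^C$, which meet in the shellable
$(d-1)$-dimensional complex $\Delta*\Delta'*2^C$. So $\gen H$ is
constructible, and hence CM \cite{B}. The lower pure skeleta of $K$ are
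skeleta of a simplex. Thus $K$ is sequentially CM.
\end{proof}

In particular there is an $8$-dimensional obstruction on every even number
of vertices from $20$ on. Together with \cite{W} and Corollary~\ref{ten},
Theorem~\ref{infinite} answers the finiteness question in all but four
dimensions.

\begin{problem}
For which of $d=4,5,6,7$ are there infinitely many $d$-dimensional
obstructions to shellability?
\end{problem}

By Theorem~\ref{cm}, all but finitely many members of such an infinite
family would be sequentially CM. So finiteness would follow in any dimension
to which Theorem~\ref{three} can be extended. One may also ask for the exact
bound in Theorem~\ref{cm}. The examples of Proposition~\ref{cycle} have
$3d+1$ vertices, and they are of maximum size for $d=1,2,3$. We do not know
whether this remains true for obstructions to sequential Cohen--Macaulayness
when $d\ge4$.

\end{document}
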